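\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ttheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\val}{val}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Optimal supremum bounds for stochastic integrals]{Exact weights and optimal right-hand sides for suprema of stochastic integrals}
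\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and van Winden bounded the $L^p$-norm of the supremum of countably many stochastic convolutions in a $2$-smooth Banach space by the supremum of their square functions, weighted by $10\sqrt{p+\log k}$. We improve this in two ways. First, we find the asymptotically exact weights, jointly in $p$ and $k$. In particular, $10$ can be replaced by $4$, and the best constant tends to $2$ as $p\to\infty$. Second, we prove an inequality whose weights may be chosen along the path, and show that it implies every valid homogeneous bound in terms of the square functions, up to an absolute constant. The smallest permutation invariant bound turns out to be an entropy integral. As an application, we bound Ornstein--Uhlenbeck processes on an infinite time interval.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

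\section{Introduction}
\subsection{Exact weights for countably many stochastic integrals}
The maximum of $n$ independent standard Gaussian variables is about $\sqrt{2\log n}$. The best constant in the upper Burkholder--Davis--Gundy inequality for one stochastic integral is about $2\sqrt p$ for large $p$ \cite{Dav76}. We study how these two effects interact.

Let $X$ be a $(2,D)$-smooth Banach space; for a Hilbert space one has $D=1$. For $k\in\N$ consider the stochastic convolution and the square function
\begin{equation}\label{eq:setting}
\Psi_k(t)=\int_0^tS_k(t-r)\psi_k(r)\rd W_k(r),\qquad s_k(t)=\norm{\psi_k}_{L^2(0,t;\gamma(H,X))},
\end{equation}
where the $S_k$ are contraction semigroups (see Section~\ref{sec:prelim}). Write $\Psi_k^*=\sup_{t\ge0}\norm{\Psi_k(t)}$, $\sigma_k=s_k(\infty)$, $\sigma=(\sigma_k)_k$ and $\sigma^*=\sup_k\sigma_k$. Cox and van Winden \cite[Theorem 3.1]{CvW24} proved that
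\begin{equation}\label{eq:CvW}
\norm[\big]{\sup_k\Psi_k^*}_p\le10\,D\,\norm[\big]{\sup_k\sqrt{p+\log k}\;\sigma_k}_p,\qquad p\in[1,\infty),
\end{equation}
where $\norm\cdot_p$ is the norm of $L^p(\Omega)$. This extended the bounds of order $\sqrt p$ for a single process \cite{Sei10,NV22} and improved those for finite families in \cite[Proposition 2.7]{NV22} and \cite[Proposition 2.3]{KV23}. A discrete-time relative is \cite[Theorem 1.5]{Gei97}. We know of no later improvement of \eqref{eq:CvW}.

For $p>0$ and $L\ge0$ define
\begin{equation}\label{eq:A}
A(p,L)=\sqrt p\,\Big(\sqrt u+\frac1{\sqrt u}\Big),\quad\text{where $u\ge1$ solves }u-1-\log u=\frac{2L}p.
\end{equation}
Then $A(p,0)=2\sqrt p$, and $A(p,L)\sim\sqrt{2L}$ as $L/p\to\infty$. By the \emph{scalar case} we mean $X=\R$, $H=\ell^2$, $S_k=I$ and $W_k=W$, on an arbitrary stochastic basis. Let $c(p,n)$ be the best constant in $\norm{\max_{k\le n}\Psi_k^*}_p\le c\norm{\max_{k\le n}\sigma_k}_p$ in the scalar case.

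\begin{ttheorem}\label{thm:weights}
Let $p\in[1,\infty)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, such that
\[
\norm[\big]{\sup_k\Psi_k^*}_p\le D\,\norm[\big]{\sup_k\big((1+\delta)A(p,\log k)+C_\delta\big)\sigma_k}_p.
\]
\item We have $c(p,n)/A(p,\log n)\to1$ as $p+\log n\to\infty$.
\item Inequality \eqref{eq:CvW} holds with $4$ in place of $10$. The best constant which can replace $10$ tends to $2$ as $p\to\infty$.
\end{enumerate}
\end{ttheorem}

Any valid non-decreasing weights $a_k$ satisfy $a_n\ge c(p,n)$, so (b) shows that the weights in (a) are exact to leading order. We do not determine the best constant for a fixed $p$. Theorem~\ref{thm:weights} comes from the non-asymptotic Theorem~\ref{thm:sharp}. As in \cite{CvW24}, we use a union bound and an absorption argument, but the good-$\lambda$ inequality is replaced by an estimate that loses nothing in the exponent.

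\subsection{Adapted weights and the optimal right-hand side}
Even with exact weights, the \emph{form} of \eqref{eq:CvW} can be wasteful. If only one integrand is nonzero, but its index $k$ is random, one still pays $\sqrt{\log k}$. Sorting the $\sigma_k$ before weighting them is not allowed (Remark~\ref{rem:sorted}). So which functions of $\sigma$ can appear on the right-hand side? We answer this question up to absolute constants.

For $j\in\Z$ let $\tau_{k,j}=\inf\{t:s_k(t)>2^j\}$. An \emph{adapted weight} is a family $\mu$ of $\calF_{\tau_{k,j}}$-measurable random variables $\mu_{k,j}\in(0,1]$ such that $\sum_{k:\,\sigma_k>2^j}\mu_{k,j}\le1$ a.s.\ for every $j$. Set
\[
G_k(\mu)=\sum_{j:\,2^j<\sigma_k}2^j\sqrt{\log(1/\mu_{k,j})}.
\]

\begin{ttheorem}\label{thm:adapted}
For every $p\in[1,\infty)$ and every adapted weight $\mu$,
\begin{equation}\label{eq:adapted}
\norm[\big]{\sup_k\Psi_k^*}_p\le\sqrt6\,D\,\norm[\big]{\sup_kG_k(\mu)}_p+17\,D\sqrt p\,\norm{\sigma^*}_p.
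\end{equation}
\end{ttheorem}

The choice $\mu_{k,j}=1/(2k^2)$ gives \eqref{eq:CvW} up to the constant. Our main result says that every other bound is also a special case of \eqref{eq:adapted}. Call $\Gamma\colon[0,\infty)^n\to[0,\infty)$ a \emph{gauge} if it is positively homogeneous, non-decreasing in each variable, and zero only at the origin. No convexity is assumed, and monotonicity is no restriction (Remark~\ref{rem:monotone}). Let $C_p(\Gamma)$ be the best constant in
\begin{equation}\label{eq:gauge}
\norm[\big]{\max_{k\le n}\Psi_k^*}_p\le C\,\norm{\Gamma(\sigma_1,\dots,\sigma_n)}_p
\end{equation}
in the scalar case, and let $\Delta(\Gamma)=\max_k1/\Gamma(e_k)$. In Definition~\ref{def:game} we attach to $\Gamma$ a deterministic game with value $\val(\Gamma)$. All constants implicit in $\lesssim$ and $\simeq$ are absolute.

\begin{ttheorem}\label{thm:complete}
Let $n\in\N$, let $\Gamma$ be a gauge on $[0,\infty)^n$, and let $p\in[1,\infty)$. Then
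\[
C_p(\Gamma)\simeq\val(\Gamma)+\sqrt p\,\Delta(\Gamma).
\]
Moreover, for any $n$ processes as in \eqref{eq:setting} there is an adapted weight $\mu$, depending only on $\Gamma$ and the paths of $s_1,\dots,s_n$, such that
\[
\max_{k\le n}G_k(\mu)+\sqrt p\,\sigma^*\lesssim C_p(\Gamma)\,\Gamma(\sigma)\quad\text{a.s.}
\]
\end{ttheorem}

In particular, $C_p(\Gamma)\simeq C_1(\Gamma)+\sqrt p\,\Delta(\Gamma)$. Also, every scalar inequality \eqref{eq:gauge} extends to stochastic convolutions in $X$, at the price of a factor of order $D$.

For permutation invariant gauges the game can be solved. For $x\in[0,\infty)^\N$ or $x\in[0,\infty)^n$, put
\[
\Lambda_p(x)=\int_0^{\sup_kx_k}\sqrt{p+\log\card\{k:x_k>r\}}\rd r.
\]

\begin{ttheorem}\label{thm:symmetric}
For every $p\in[1,\infty)$ we have
\begin{equation}\label{eq:symmetric}
\norm[\big]{\sup_k\Psi_k^*}_p\le24\,D\,\norm{\Lambda_p(\sigma)}_p.
\end{equation}
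Conversely, $C_p(\Gamma)\simeq\sup_{\Gamma(x)\le1}\Lambda_p(x)$ for every permutation invariant gauge $\Gamma$.
\end{ttheorem}

For instance, if at most $m$ integrands are nonzero on each path, the factor is $\sqrt{p+\log m}$, whichever indices they have.

Theorems~\ref{thm:adapted} and~\ref{thm:complete} are modelled on the two halves of the majorizing measure theorem \cite{Tal14}. Upper bounds by majorizing measures for dyadic martingales, with a fixed measure on predictable processes, are due to Block, Dagan and Rakhlin \cite{BDR21}. Giving weights to indices as they arrive is familiar from prediction with a growing set of experts \cite{MM17}. Combining the minimax theorem with posterior probabilities is a known method for online algorithms; see \cite{KMPS26}. The new step in Theorem~\ref{thm:complete} turns a good strategy in the game into stochastic integrals with a large maximum.

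\subsection{Long-time estimates for Ornstein--Uhlenbeck processes}
In \cite[Theorem 4.1]{CvW24}, inequality \eqref{eq:CvW} is used to bound a convolution with decay rate $a$ on $[0,T]$, with the factor $\sqrt{p+\log(1+aT)}$. In Theorem~\ref{thm:ou} we replace $T$ by the random effective duration $\norm f_{L^2}^2/\norm f_{L^\infty}^2\le T$ of the integrand $f$, and allow an infinite horizon.

\section{Preliminaries and notation}\label{sec:prelim}
\subsection{Stochastic calculus}
The filtration $(\calF_t)_{t\ge0}$ satisfies the usual conditions, and $H$ is a separable Hilbert space. The real separable Banach space $X$ is $(2,D)$-smooth with $D\ge1$, that is,
\[
\norm{x+y}^2+\norm{x-y}^2\le2\norm x^2+2D^2\norm y^2,\qquad x,y\in X.
\]
The space $\gamma(H,X)$ of $\gamma$-radonifying operators is normed by $\norm T_\gamma^2=\E\norm{\sum_i\gamma_iTh_i}^2$, with $(h_i)$ an orthonormal basis of $H$ and $(\gamma_i)$ independent standard Gaussians. In \eqref{eq:setting}, the $W_k$ are $H$-cylindrical $(\calF_t)$-Wiener processes with arbitrary dependence, the $S_k$ are contractive $C_0$-semigroups, and the $\psi_k$ are progressive with paths in $L^2(0,\infty;\gamma(H,X))$. Finite families and finite time intervals are included by extending by zero.

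We use the following standard facts \cite{NV22}. Each $\Psi_k$ has a continuous version, which we always take. The stochastic integral vanishes a.s.\ on the event where its integrand vanishes. It is continuous in probability with respect to convergence in probability of the integrands in $L^2(0,t;\gamma(H,X))$. Adapted step processes with finitely many finite rank values are dense for this convergence.

\subsection{An exponential supermartingale}
The use of $\cosh$ in the next lemma is due to Pinelis \cite{Pin94}, and the splitting in time follows \cite{NV22}. We give a proof because we need the exact exponent. The index $k$ is omitted.

\begin{lemma}\label{lem:Z}
For every $\lambda\ge0$, the process
\[
Z_\lambda(t)=\cosh(\lambda\norm{\Psi(t)})\exp\big(-\tfrac12\lambda^2D^2s(t)^2\big)
\]
is a continuous supermartingale with $Z_\lambda(0)=1$.
\end{lemma}

\begin{proof}
We first show that
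\begin{equation}\label{eq:twopoint}
\cosh\norm{x+y}+\cosh\norm{x-y}\le2\cosh\norm x\,\cosh(D\norm y).
\end{equation}
Write the numbers $\norm{x\pm y}$ as $m+d$ and $m-d$ with $d\ge0$. Then $d\le\min(\norm x,\norm y)$, and $m^2\le\norm x^2+b$ with $b=D^2\norm y^2-d^2\ge0$. The function $\phi(v)=\log\cosh\sqrt v$ is increasing and concave, so
\[
\phi(m^2)-\phi(\norm x^2)\le\phi(\norm x^2+b)-\phi(\norm x^2)\le\phi(d^2+b)-\phi(d^2).
\]
This is \eqref{eq:twopoint}, whose left-hand side equals $2\cosh m\cosh d$.

Fix $t<t'$. Suppose first that on $(t,t']$ the integrand is an adapted step process with finitely many finite rank values. Take a partition $t=t_0<\dots<t_N=t'$ containing its jump times, and put $\delta_i=t_i-t_{i-1}$ and
\[
g_i=\int_{t_{i-1}}^{t_i}\psi\rd W,\qquad\xi_0=\Psi(t),\qquad\xi_i=S(\delta_i)(\xi_{i-1}+g_i).
\]
Given $\calF_{t_{i-1}}$, the vector $g_i$ is centred Gaussian with second moment $v_i=s(t_i)^2-s(t_{i-1})^2$. Expanding $\cosh$ gives
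\[
\E[\cosh(\lambda D\norm{g_i})\mid\calF_{t_{i-1}}]\le\exp(\tfrac12\lambda^2D^2v_i+C\delta_i^2),
\]
with $C$ independent of the partition. By contractivity, the symmetry of $g_i$, \eqref{eq:twopoint} and iteration,
\[
\E\big[\cosh(\lambda\norm{\xi_N})e^{-\lambda^2D^2(s(t')^2-s(t)^2)/2}\mid\calF_t\big]\le e^{C\sum_i\delta_i^2}\cosh(\lambda\norm{\Psi(t)}).
\]
We have $\xi_N=S(t'-t)\Psi(t)+\sum_iS(t'-t_{i-1})g_i$. By strong continuity, this tends to $\Psi(t')$ in probability as the mesh tends to zero. The conditional Fatou lemma along a subsequence gives $\E[Z_\lambda(t')\mid\calF_t]\le Z_\lambda(t)$. For general $\psi$, approximate on $(t,t']$ by step processes and apply Fatou's lemma again.
\end{proof}

\section{Asymptotically exact weights}
\subsection{The upper bound}
\begin{theorem}\label{thm:sharp}
Let $p\in(0,\infty)$, and let $L_k\ge0$ satisfy $\eps\coloneqq2\sum_ke^{-L_k}<1$. Then
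\[
\norm[\big]{\sup_k\Psi_k^*}_p\le(1-\eps)^{-1/p}D\,\norm[\big]{\sup_kA(p,L_k)\sigma_k}_p.
\]
\end{theorem}

\begin{proof}
By monotone convergence we may assume that the family is finite. Put $a_k=A(p,L_k)$ and
\[
R(t)=D\max_ka_ks_k(t),\qquad Y(t)=\max\Big(R(t),\,\max_k\sup_{r\le t}\norm{\Psi_k(r)}\Big).
\]
For $x>0$ let $\eta_x=\inf\{t:Y(t)>x\}$. Fix $b>0$ and an index $k$, and let $Z_\lambda$ be the supermartingale of Lemma~\ref{lem:Z} for $\Psi_k$. For $\kappa\ge0$ define
\[
m_\kappa(x)=\E\big[Z_{\kappa a_k/x}(\eta_x)\ind_{\{\eta_x<\infty\}}\big]\le1,\qquad I_\kappa=\int_0^bm_\kappa(x)\,px^{p-1}\rd x<\infty.
\]
Note that $I_0=\E(Y(\infty)\wedge b)^p$ does not depend on $k$. On $\{\eta_x<\infty\}$ we have $R(\eta_x)\le x$, so
\begin{equation}\label{eq:clock}
\lambda^2D^2s_k(\eta_x)^2\le\kappa^2\quad\text{for }\lambda=\kappa a_k/x.
\end{equation}

Let $\theta\in(0,1)$. Optional stopping between $\eta_{\theta x}$ and $\eta_x$ gives $m_\kappa(x)\le m_{\theta\kappa}(\theta x)$, and hence
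\begin{equation}\label{eq:scale}
I_\kappa\le\theta^{-p}I_{\theta\kappa}.
\end{equation}
On the other hand, $\cosh(\theta y)\le(\cosh y)^\theta$ and \eqref{eq:clock} give
\[
Z_{\theta\lambda}(\eta_x)\le e^{\theta(1-\theta)\kappa^2/2}Z_\lambda(\eta_x)^\theta.
\]
By H\"older's inequality on $\Omega\times(0,b)$ we get $I_{\theta\kappa}\le e^{\theta(1-\theta)\kappa^2/2}I_\kappa^\theta I_0^{1-\theta}$. Together with \eqref{eq:scale}, this yields $I_\kappa\le\theta^{-p/(1-\theta)}e^{\theta\kappa^2/2}I_0$. Letting $\theta\uparrow1$, we obtain $I_\kappa\le e^{p+\kappa^2/2}I_0$ for every $\kappa$.

Now let $u$ correspond to $L_k$ in \eqref{eq:A}, and take $\kappa=\sqrt{pu}$. By \eqref{eq:scale} and the last estimate,
\[
I_\kappa\le u^{p/2}I_{\sqrt p}\le u^{p/2}e^{3p/2}I_0.
\]
Let $E_k(x)=\{\eta_x<\infty,\ \norm{\Psi_k(\eta_x)}\ge x\}$. On this event, \eqref{eq:clock} gives
\[
Z_{\kappa a_k/x}(\eta_x)\ge\tfrac12e^{\kappa a_k-\kappa^2/2}=\tfrac12e^{p+pu/2}.
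\]
Therefore
\[
\int_0^b\P(E_k(x))\,px^{p-1}\rd x\le2e^{-p-pu/2}u^{p/2}e^{3p/2}I_0=2e^{-L_k}I_0.
\]
By continuity, $\{Y(\infty)>x\}\subseteq\{R(\infty)>x\}\cup\bigcup_kE_k(x)$. Integrating in $x$ gives $I_0\le\E R(\infty)^p+\eps I_0$. Absorb the last term and let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:weights}]
Write $A=A(p,L)$, so that $A^2/p=u+2+1/u$. The inequalities $2\log u\le u-1/u$ and $1/u\le2\log(1+1/u)$, valid for $u\ge1$, give
\begin{equation}\label{eq:Aprops}
\max(2\sqrt p,\sqrt{2L})\le A\le2\sqrt{p+L},\qquad e^{-L}\le(A^2/p)^{p/2}e^{(3p-A^2)/2}.
\end{equation}
Also $\partial_LA=(pu)^{-1/2}$. Thus $A(p,\cdot)$ is increasing, concave and $1$-Lipschitz when $p\ge1$.

For (a), take $L_k=(1+\delta)\log k+c_\delta$, with $c_\delta$ so large that $1-\eps\ge(1+\delta)^{-1}$. Then $A(p,L_k)\le(1+\delta)A(p,\log k)+c_\delta$, and (a) follows after renaming $\delta$. Since $A(p,\log n)\to\infty$ in (b), the upper bound there follows from (a).

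For (c), let $c>2$ and define $L_k$ by $A(p,L_k)=c\sqrt{p+\log k}$. By \eqref{eq:Aprops} and $(1+p^{-1}\log k)^p\le k$,
\[
\eps\le2\big(ce^{(3-c^2)/2}\big)^p\sum_kk^{(1-c^2)/2}.
\]
For $c=3.5$ this is less than $2\cdot0.035\cdot1.1<0.08$, and $3.5/0.92<4$. For $c=2+\delta$, the bound $A\le2\sqrt{p+L}$ gives $L_k\ge\delta p+(1+\delta)\log k$, so $\eps\to0$ as $p\to\infty$. Hence the best constant has limit superior at most $2$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:weights}]
The lower bound in (c) is the case $n=1$ of (b). For (b), we may pass to a subsequence along which $p^{-1}\log n\to\ell\in[0,\infty]$. If $\ell=\infty$, then $A(p,\log n)\sim\sqrt{2\log n}$, and $n$ independent Brownian motions on $[0,1]$ give the claim.

Let $\ell<\infty$, so that $p\to\infty$. Let $u_\ell\ge1$ solve $u_\ell-1-\log u_\ell=2\ell$. Fix $u\in[1,u_\ell)$, or $u=1$ if $\ell=0$, and fix $\delta\in(0,1)$. Choose points $\delta^2=t_0<\dots<t_m=u$, one of which is $1$, with $t_i/t_{i-1}\le1+\delta$. Put
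\[
d_i=t_i-t_{i-1},\quad l_i=\log(t_i/t_{i-1}),\quad z_i^2=\max(d_i,l_i),\quad N_i=\lfloor e^{p(z_i^2-l_i)/2}\rfloor.
\]
We have $z_i^2=l_i$ if $t_i\le1$, and $z_i^2=d_i$ otherwise. Hence $\prod_iN_i\le e^{p(u-1-\log u)/2}\le n$ eventually. By the Cauchy--Schwarz inequality, $\sqrt{l_id_i}\ge\int_{t_{i-1}}^{t_i}t^{-1/2}\rd t$, so
\[
\sum_iz_i\sqrt{d_i}\ge2(1-\delta)+u-1.
\]

Index the integrals by the words in $\prod_i\{1,\dots,N_i\}$. They evolve in stages. At the start of stage $i$, the first $i-1$ letters have been selected. The integrals whose words begin with these letters run for time $d_i$ with unit speed. Each follows one of $N_i$ new independent Brownian motions, according to its $i$th letter. All other integrals stay constant. If the largest of the $N_i$ increments is at least $z_i\sqrt{pd_i}$, the stage succeeds and we select the corresponding letter. Otherwise all integrals are stopped.

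By the Gaussian tail asymptotics, stage $i$, if reached, succeeds with probability $e^{-pl_i/2+o(p)}$. So the first $i$ stages all succeed with probability $(t_0/t_i)^{p/2}e^{o(p)}$. If stage $i$ is the last one started, then $\sigma^*\le\sqrt{t_i}$. Consequently,
\[
\E(\sigma^*)^p\le\sum_{i=1}^m(t_it_0/t_{i-1})^{p/2}e^{o(p)}\le\big((1+\delta)t_0\big)^{p/2}e^{o(p)}.
\]
If all stages succeed, the selected integral ends at or above $\sqrt p\,(u+1-2\delta)$. Thus
\[
\liminf\frac{c(p,n)}{\sqrt p}\ge\frac{u+1-2\delta}{\sqrt{(1+\delta)u}}.
\]
Let $\delta\to0$ and $u\to u_\ell$, and note that $A(p,\log n)/\sqrt p\to(u_\ell+1)/\sqrt{u_\ell}$.
\end{proof}

\section{Bounds with adapted weights}
Theorem~\ref{thm:adapted} is an immediate consequence of the following deviation estimate.

\begin{theorem}\label{thm:deviation}
For every $p\in[1,\infty)$ and every adapted weight $\mu$,
\[
\norm[\Big]{\sup_k\big(\Psi_k^*-\sqrt6\,D\,G_k(\mu)\big)_+}_p\le17\,D\sqrt p\,\norm{\sigma^*}_p.
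\]
\end{theorem}

\begin{proof}
We may assume $\norm{\sigma^*}_p<\infty$. Let $\Psi_{k,j}$ be the convolution with integrand $\ind_{(\tau_{k,j},\tau_{k,j+1}]}\psi_k$. It vanishes up to time $\tau_{k,j}$, and its square function is at most $\sqrt3\,2^j$. These integrands sum to $\psi_k$ in $L^2(0,\infty;\gamma(H,X))$ a.s. Hence $\Psi_k(t)=\sum_j\Psi_{k,j}(t)$ in probability for each $t$. By continuity,
\[
\Psi_k^*\le\sqrt3\,D\sum_{j:\,2^j<\sigma_k}2^j\xi_{k,j}\quad\text{a.s.},\qquad\text{where }\xi_{k,j}=\frac{\Psi_{k,j}^*}{\sqrt3\,D\,2^j}.
\]
Let $v\ge0$, and apply Lemma~\ref{lem:Z} to $\Psi_{k,j}$ with $\lambda=v/(\sqrt3D2^j)$. If $\xi_{k,j}>v$, the supermartingale reaches $\frac12e^{v^2/2}$. It equals $1$ at time $\tau_{k,j}$, so the maximal inequality gives
\[
\P(\xi_{k,j}>v\mid\calF_{\tau_{k,j}})\le2e^{-v^2/2}\ind_{\{\sigma_k>2^j\}}.
\]
By rounding down, this extends to $\calF_{\tau_{k,j}}$-measurable $v$. Set
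\[
\zeta_j=\sup_k\Big(\xi_{k,j}-\sqrt{2\log(1/\mu_{k,j})}\Big)_+.
\]
A union bound gives, for $v\ge0$,
\[
\P(\zeta_j>v)\le2e^{-v^2/2}\,\E\sum_k\mu_{k,j}\ind_{\{\sigma_k>2^j\}}\le2e^{-v^2/2}\,\P(\sigma^*>2^j).
\]
Since $\int_0^\infty y^pe^{-y}\rd y\le p^p$, it follows that $\E\zeta_j^{2p}\le2(2p)^p\P(\sigma^*>2^j)$. So $\zeta=\sup_j2^{j/2}\zeta_j$ satisfies
\[
\E\zeta^{2p}\le2(2p)^p\sum_j2^{jp}\P(\sigma^*>2^j)\le4(2p)^p\,\E(\sigma^*)^p.
\]
As $\zeta_j=0$ unless $2^j<\sigma^*$, we have for every $k$
\[
\Psi_k^*-\sqrt6\,D\,G_k(\mu)\le\sqrt3\,D\sum_j2^j\zeta_j\le\sqrt3\,(2+\sqrt2)\,D\sqrt{\sigma^*}\,\zeta.
\]
Now use the Cauchy--Schwarz inequality and $\sqrt3\,(2+\sqrt2)\,2\sqrt2<17$.
\end{proof}

\section{Characterization of the valid right-hand sides}
Throughout this section, $\Gamma$ is a gauge on $[0,\infty)^n$ and $\Delta=\Delta(\Gamma)$. By monotonicity, $\max_kx_k\le\Delta\,\Gamma(x)$. A gauge is continuous on each relatively open face of $[0,\infty)^n$, and hence Borel.

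\subsection{The game}
\begin{definition}\label{def:game}
A \emph{call} is a pair $(k,j)\in\{1,\dots,n\}\times\Z$, and $j$ is its \emph{level}. For a finite nonempty sequence $h=((k_i,j_i))_{i\le|h|}$ of distinct calls, let $x(h)_k=\max\{2^{j_i}:k_i=k\}$, with $\max\emptyset=0$. We call $h$ a \emph{history} if $\Gamma(x(h))\le1$, and write $h^i$ for its first $i$ calls. A \emph{rule} is a map $\rho$ from histories to $(0,1]$ such that $\sum_{i:\,j_i=j}\rho(h^i)\le1$ for all $h$ and $j$. Set
\[
\val(\Gamma)=\inf_\rho\,\sup_{h,k}\sum_{i:\,k_i=k}2^{j_i}\sqrt{\log(1/\rho(h^i))}.
\]
\end{definition}

In words, an opponent raises the coordinates while keeping $\Gamma\le1$. Each call must be answered at once with a weight, out of a unit budget for each level.

Nonempty subsequences of histories are histories, and the rule $\rho=1/n$ shows that $\val(\Gamma)<\infty$. Doubling $\Gamma$ halves $\Delta$, $C_p(\Gamma)$ and $\val(\Gamma)$. In the proofs of Propositions~\ref{prop:upper} and~\ref{prop:lower} we may therefore assume $1\le\Delta<2$. All levels in a history are then at most $0$. We also fix $J\in\N$ with $2^{-J}\sqrt{\log n}\le1$.

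\subsection{From rules to adapted weights}
\begin{proposition}\label{prop:upper}
There is an adapted weight $\mu$, depending only on $\Gamma$ and $s=(s_1,\dots,s_n)$, such that $\max_kG_k(\mu)\le4(\val(\Gamma)+5\Delta)\Gamma(\sigma)$.
\end{proposition}

\begin{proof}
Choose a rule $\rho$ for which the supremum in Definition~\ref{def:game} is at most $\val(\Gamma)+1$. We restart it whenever $\Gamma(s(t))$ doubles. If $\sigma_k>2^j$, define the \emph{epoch} of $(k,j)$ as the integer $m$ with
\[
2^{m-1}<\Gamma(s(\tau_{k,j}))\le2^m.
\]
Since $2^j=s_k(\tau_{k,j})\le\Delta2^m$, we have $j\le m$.

For each $m$, list the pairs of epoch $m$ with $j\ge m-J$ in order of $\tau_{k,j}$, breaking ties lexicographically. If the list is nonempty, replacing each $(k,j)$ by $(k,j-m)$ gives a history $h_m$. Indeed, $x(h_m)\le2^{-m}s(\tau)$, where $\tau$ is the last of the listed times. For a pair of epoch $m$ put
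\[
\mu_{k,j}=\begin{cases}2^{j-m-1}\rho(h_m^i)&\text{if it is the $i$th pair on the list},\\2^{j-m-1}/n&\text{if }j<m-J.\end{cases}
\]
If $\sigma_k\le2^j$, put $\mu_{k,j}=1$. The epoch of a pair and the part of the list before it are determined at time $\tau_{k,j}$. For fixed $j$, the total weight is at most $\sum_{m\ge j}2^{j-m-1}=1$. So $\mu$ is an adapted weight.

By subadditivity of the square root, the contribution of epoch $m$ to $G_k(\mu)$ is at most
\[
2^m\Big(\val(\Gamma)+1+2^{-J}\sqrt{\log n}+\sum_{i\ge0}2^{-i}\sqrt{(i+1)\log2}\Big)\le2^m(\val(\Gamma)+5).
\]
Only epochs with $2^{m-1}<\Gamma(\sigma)$ occur, and over these $\sum2^m\le4\Gamma(\sigma)$.
\end{proof}

\subsection{From strategies to stochastic integrals}
We need an integral with bounded square function which is large on a given unlikely event. The computation is a variant of the stochastic proofs of Gaussian isoperimetry, see \cite{BM00}.

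\begin{lemma}\label{lem:event}
Let $(\calF_t)$ be the augmented filtration of a real Brownian motion $B$. Let $t_0<T$, $E\in\calF_T$ and $\pi_0=\P(E\mid\calF_{t_0})$. There is a progressive process $\varphi$ supported on $[t_0,T]$, with $\int\varphi^2\rd t\le1$, such that
\[
\E\Big[\ind_E\int\varphi\rd B\Big|\calF_{t_0}\Big]\ge\pi_0\Big(\sqrt{1+\log(1/\pi_0)}-1\Big).
\]
The right-hand side is read as $0$ where $\pi_0=0$.
\end{lemma}

\begin{proof}
Let $\chi(x)=x\sqrt{1+\log(1/x)}$ and $\chi(0)=0$. Then $0\le\chi\le1$ on $[0,1]$ and $\chi(1)=1$. On $(0,1]$ we have
\[
\chi\chi''=-\frac12-\frac1{4(1+\log(1/x))}\ge-\frac34.
\]
Write $\pi(t)=\P(E\mid\calF_t)=\pi_0+\int_{t_0}^t\beta\rd B$ by martingale representation. On $[t_0,T]$ define
\[
b=\ind_{\{\pi>0\}}\frac\beta{\chi(\pi)},\qquad v(t)=\exp\Big(-\frac12\int_{t_0}^tb^2\rd r\Big),\qquad\varphi=vb,
\]
and let $M(t)=\int_{t_0}^t\varphi\rd B$. Then $\int\varphi^2\rd t=1-v(T)^2\le1$.

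Let $\nu_l=\inf\{t\ge t_0:\pi(t)\le1/l\}\wedge T$. By It\^o's formula, on $[t_0,\nu_l]$ the process $\pi M+v\chi(\pi)$ has drift
\[
vb^2\chi(\pi)\big(1-\tfrac12+\tfrac12(\chi\chi'')(\pi)\big)\ge0.
\]
It is dominated by $1+\sup_t|M(t)|\in L^2$. Since $v\le1$, we get
\[
\chi(\pi_0)\le\E[\pi(\nu_l)M(\nu_l)+\chi(\pi(\nu_l))\mid\calF_{t_0}].
\]
Once $\pi$ hits zero it stays there, and $M$ stays constant. Hence $\pi(\nu_l)\to\ind_E$ and $M(\nu_l)\to M(T)$ as $l\to\infty$. Dominated convergence gives $\chi(\pi_0)\le\E[\ind_EM(T)\mid\calF_{t_0}]+\pi_0$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $p\in[1,\infty)$ we have $\val(\Gamma)\le2C_p(\Gamma)+6\Delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: minimax.} Let $\calH$ be the finite set of histories with all levels in $[-J,0]$. Let $\mathcal R$ be the set of maps $\rho\colon\calH\to[\frac1{2n},1]$ satisfying the constraint in Definition~\ref{def:game}. This set is nonempty, compact and convex. The function
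\[
c(\rho;h,k)=\sum_{i:\,k_i=k}2^{j_i}\sqrt{1+\log(1/\rho(h^i))}
\]
is continuous and convex in $\rho$, because $\sqrt{1+\log(1/x)}$ is convex on $(0,1]$. Any $\rho\in\mathcal R$ extends to a rule: answer the calls below level $-J$ with $1/n$, and ignore them otherwise. This costs at most $2^{-J}\sqrt{\log n}\le1$.

For a continuous convex--concave function on a product of compact convex sets, minimum and maximum can be interchanged \cite{Sio58}. Apply this to $\mathcal R$ and the probability measures on $\calH\times\{1,\dots,n\}$. We obtain a random pair $(h,\hat k)$ such that
\begin{equation}\label{eq:minimax}
\val(\Gamma)\le1+\min_{\rho\in\mathcal R}\E\,c(\rho;h,\hat k).
\end{equation}

\emph{Step 2: the posterior rule.} Let $g\in\calH$ have last call $(k,j)$. Let $\pi(g)$ be the conditional probability of $\hat k=k$ given that $h$ starts with $g$, or $0$ if the latter event is null. Let $\Sigma(g)$ be the sum of $\pi(g^i)$ over the positions $i$ at which $g$ has a call of level $j$. Define
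\[
\rho(g)=\frac1{2n}+\frac{\pi(g)}{2(1+\Sigma(g))^2}.
\]
Each level has at most $n$ calls, and $\int_0^\infty(1+y)^{-2}\rd y=1$. Hence $\rho\in\mathcal R$.

Put $\Sigma_j=\sum_{i:\,j_i=j}\pi(h^i)$. Then $\E\Sigma_j=\P((\hat k,j)\text{ occurs in }h)\le1$. For a call of level $j$,
\[
\sqrt{1+\log(1/\rho(h^i))}\le\sqrt{1+\log(1/\pi(h^i))}+\sqrt{\log2+2\log(1+\Sigma_j)}.
\]
By Jensen's inequality, the last term has mean at most $\sqrt{3\log2}<\frac32$. Each level occurs at most once with $k_i=\hat k$, and $\sum_{j\le0}2^j=2$. So \eqref{eq:minimax} gives
\begin{equation}\label{eq:posterior}
\val(\Gamma)\le4+\E\sum_{i:\,k_i=\hat k}2^{j_i}\sqrt{1+\log(1/\pi(h^i))}.
\end{equation}

\emph{Step 3: the integrals.} Let $m$ be the maximal length of a history in $\calH$. Write $(h,\hat k)$ as a word of $m+1$ letters: the calls of $h$, padded with blanks, followed by $\hat k$. We realize this word in the filtration of a Brownian motion $B$. The $i$th letter is generated, with its correct conditional law, from the earlier letters and the increment $B(i)-B(i-1)$. The event $E_i=\{|h|\ge i,\ k_i=\hat k\}$ then satisfies
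\[
\P(E_i\mid\calF_i)=\pi(h^i)\ind_{\{|h|\ge i\}}.
\]
Let $\varphi_i$ be given by Lemma~\ref{lem:event} for $E_i$ on $[i,m+1]$, and set
\[
\psi_k=\frac12\sum_{i=1}^m\ind_{\{|h|\ge i,\,k_i=k\}}2^{j_i}\varphi_i,\qquad\Psi_k(t)=\int_0^t\psi_k\rd B.
\]
The coefficient of $\varphi_i$ is $\calF_i$-measurable, so $\psi_k$ is progressive. By the triangle inequality, $\sigma_k\le\frac12\sum_{i:\,k_i=k}2^{j_i}\le x(h)_k$. Thus $\Gamma(\sigma)\le1$, and Lemma~\ref{lem:event} gives
\begin{align*}
2C_p(\Gamma)\ge2\,\E\Psi_{\hat k}(m+1)&=\sum_i\E\Big[\ind_{E_i}2^{j_i}\int\varphi_i\rd B\Big]\\
&\ge\E\sum_{i:\,k_i=\hat k}2^{j_i}\Big(\sqrt{1+\log(1/\pi(h^i))}-1\Big).
\end{align*}
By \eqref{eq:posterior}, the last expression is at least $\val(\Gamma)-6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Testing \eqref{eq:gauge} on a single Brownian motion on $[0,1]$ gives $\sqrt p\,\Delta\lesssim C_p(\Gamma)$. With Proposition~\ref{prop:lower} we obtain $\val(\Gamma)+\sqrt p\,\Delta\lesssim C_p(\Gamma)$. The weight from Proposition~\ref{prop:upper} satisfies
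\[
\max_kG_k(\mu)+\sqrt p\,\sigma^*\lesssim(\val(\Gamma)+\sqrt p\,\Delta)\,\Gamma(\sigma).
\]
This proves the second assertion. By Theorem~\ref{thm:adapted}, it also gives $C_p(\Gamma)\lesssim\val(\Gamma)+\sqrt p\,\Delta$.
\end{proof}

\begin{remark}\label{rem:monotone}
Suppose $\Gamma\ge0$ is only Borel and positively homogeneous. Its monotone envelope $\Gamma_\circ(x)=\inf_{y\ge x}\Gamma(y)$ has the same best constant. Clearly $C_p(\Gamma)\le C_p(\Gamma_\circ)$. For the converse, truncate the integrands at a time $T$ and round the nonzero $\sigma_k$ up to powers of $1+\delta$. For each of the countably many resulting vectors $x$, choose $y\ge x$ with $\Gamma(y)$ close to $\Gamma_\circ(x)$. Continue the integrals on $[T,T+1]$ so that their square functions end at $y$. This does not decrease $\Psi_k^*$. Now apply \eqref{eq:gauge}, and let $\delta\to0$ and $T\to\infty$.
\end{remark}

\subsection{Permutation invariant bounds}
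\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
By monotone convergence it suffices to prove \eqref{eq:symmetric} for finite families. Let $N(r)=\card\{k:\sigma_k>r\}$. Put $\mu_{k,j}=1/(2m^2)$ if $s_k$ is the $m$th process to exceed $2^j$, with ties broken by index. This is an adapted weight, and $m\le N(2^j)$. Hence
\[
G_k(\mu)\le2\int_0^{\sigma^*}\sqrt{\log2+2\log N(r)}\rd r\le2\sqrt2\,\Lambda_p(\sigma).
\]
Since $\sqrt p\,\sigma^*\le\Lambda_p(\sigma)$ and $2\sqrt{12}+17<24$, Theorem~\ref{thm:adapted} gives \eqref{eq:symmetric}. In particular, $C_p(\Gamma)\le24\sup_{\Gamma(x)\le1}\Lambda_p(x)$.

For the converse, let $\Gamma$ be permutation invariant, and let $x\ne0$ satisfy $\Gamma(x)\le1$. Let $j_1$ be the largest integer with $2^{j_1}\le\max_kx_k$. Put $N_j=\card\{k:x_k\ge2^j\}$ for $j\le j_1$, and $N_{j_1+1}=1$. Fix a rule and $j_0\le j_1$, and start with any set $K_{j_0}$ of $N_{j_0}$ indices. For $j=j_0,\dots,j_1$, call $(k,j)$ for all $k\in K_j$, and let $K_{j+1}\subseteq K_j$ consist of $N_{j+1}$ indices with the smallest answers. The result is a history $h$, because $x(h)$ is dominated by a permutation of $x$.

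By the budget constraint, each index in $K_{j+1}$ received at most $1/(1+N_j-N_{j+1})$ at level $j$. Put $b_j=\sqrt{\log(1+N_j-N_{j+1})}$. The index in $K_{j_1+1}$ shows that $\val(\Gamma)\ge\sum_{j=j_0}^{j_1}2^jb_j$. Since $N_j\le\prod_{i=j}^{j_1}(1+N_i-N_{i+1})$, we have $\sqrt{\log N_j}\le\sum_{i=j}^{j_1}b_i$. Therefore
\[
\sum_{j=j_0}^{j_1}2^j\sqrt{\log N_j}\le2\sum_{i=j_0}^{j_1}2^ib_i\le2\val(\Gamma).
\]
Letting $j_0\to-\infty$ gives $\Lambda_p(x)\le\sqrt p\,\Delta+2\val(\Gamma)$, and Theorem~\ref{thm:complete} finishes the proof.
\end{proof}

\begin{remark}\label{rem:sorted}
Let $x^\downarrow$ be the decreasing rearrangement of $x\in[0,\infty)^n$. Put $w_k=\sqrt{p+\log k}$ and $w_0=0$. Then $\Lambda_p(x)=\sum_kx_k^\downarrow(w_k-w_{k-1})$. For the sorted version $\Gamma(x)=\max_kw_kx_k^\downarrow$ of the gauge in \eqref{eq:CvW}, Theorem~\ref{thm:symmetric} gives
\[
C_p(\Gamma)\simeq\sum_{k\le n}\Big(1-\frac{w_{k-1}}{w_k}\Big)\simeq1+\log\Big(1+\frac{\log n}p\Big).
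\]
For fixed $p$, sorting therefore costs a factor of exact order $\log\log n$.
\end{remark}

\section{Application: long-term bounds for Ornstein--Uhlenbeck processes}
\begin{theorem}\label{thm:ou}
Let $S$ be a $C_0$-semigroup on $X$ with $\norm{S(t)}\le e^{-at}$ for some $a>0$. Let $f$ be progressive with paths in $(L^2\cap L^\infty)(0,\infty;\gamma(H,X))$. Put $F=\norm f_{L^\infty}$ and $T_f=\norm f_{L^2}^2/F^2$, with $0/0=0$. Then for $p\in[1,\infty)$ the process $U(t)=\int_0^tS(t-r)f(r)\rd W(r)$ satisfies
\[
\norm[\big]{\sup_{t\ge0}\norm{U(t)}}_p\le72\,D\,a^{-1/2}\norm[\Big]{F\sqrt{p+2+\log(1+aT_f)}}_p.
\]
\end{theorem}

\begin{proof}
Let $\Psi_k$ be the convolution of $S$ with $\psi_k=\ind_{((k-1)/a,\,k/a]}f$. For $t\in((l-1)/a,l/a]$ we have
\[
U(t)=\Psi_l(t)+\sum_{k<l}S(t-k/a)\Psi_k(k/a).
\]
Hence $\sup_t\norm{U(t)}\le(1+\sum_{i\ge0}e^{-i})\sup_k\Psi_k^*\le3\sup_k\Psi_k^*$.

Put $b=a^{-1/2}F$. Then $\sigma^*\le b$ and $\sum_k\sigma_k^2=aT_fb^2$. So $\card\{k:\sigma_k>r\}\le(1+aT_f)b^2/r^2$ for $0<r<b$. By Jensen's inequality,
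\[
\Lambda_p(\sigma)\le\int_0^b\sqrt{p+\log(1+aT_f)+2\log(b/r)}\rd r\le b\sqrt{p+2+\log(1+aT_f)}.
\]
The claim follows from \eqref{eq:symmetric}.
\end{proof}

\begin{thebibliography}{KMPS26}
\bibitem[BM00]{BM00} F.~Barthe and B.~Maurey, \emph{Some remarks on isoperimetry of Gaussian type}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 419--434.
\bibitem[BDR21]{BDR21} A.~Block, Y.~Dagan and A.~Rakhlin, \emph{Majorizing measures, sequential complexities, and online learning}, arXiv:2102.01729.
\bibitem[CvW24]{CvW24} S.~Cox and J.~van Winden, \emph{Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter}, arXiv:2409.13615.
\bibitem[Dav76]{Dav76} B.~Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. \textbf{43} (1976), 697--704.
\bibitem[Gei97]{Gei97} S.~Geiss, \emph{$BMO_\psi$-spaces and applications to extrapolation theory}, Studia Math. \textbf{122} (1997), 235--274.
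\bibitem[KMPS26]{KMPS26} T.~Kesselheim, M.~Molinaro, K.~Patton and S.~Singla, \emph{Online algorithms via minimax and posterior matching}, arXiv:2608.01616.
\bibitem[KV23]{KV23} K.~Klioba and M.~Veraar, \emph{Pathwise uniform convergence of time discretisation schemes for SPDEs}, preprint, 2023.
\bibitem[MM17]{MM17} J.~Mourtada and O.-A.~Maillard, \emph{Efficient tracking of a growing number of experts}, arXiv:1708.09811.
\bibitem[NV22]{NV22} J.~van Neerven and M.~Veraar, \emph{Maximal inequalities for stochastic convolutions and pathwise uniform convergence of time discretisation schemes}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{10} (2022); arXiv:2006.06964.
\bibitem[Pin94]{Pin94} I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994), 1679--1706.
\bibitem[Sei10]{Sei10} J.~Seidler, \emph{Exponential estimates for stochastic convolutions in 2-smooth Banach spaces}, Electron. J. Probab. \textbf{15} (2010), 1556--1573.
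\bibitem[Sio58]{Sio58} M.~Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.
\bibitem[Tal14]{Tal14} M.~Talagrand, \emph{Upper and lower bounds for stochastic processes}, Springer, 2014.
\end{thebibliography}

\end{document}
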